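\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,xspace}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\TJ}{\textsc{Token Jumping}\xspace}
\newcommand{\YES}{\textsc{Yes}\xspace}
\newcommand{\WR}{\mathrm{WReach}}

\title{Linear kernels for Token Jumping\\ on surfaces and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \TJ, we are given two independent sets of size $k$ in a graph and must decide whether one can be turned into the other by replacing one vertex at a time, without ever losing independence. We give a kernel with at most $22k+40g$ vertices on graphs of genus $g$. The algorithm needs neither an embedding nor the value of $g$. We also give a kernel of size $O(k)$ on every class that excludes a topological minor. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, the exponent of $g$ cannot be lowered, and the second result does not extend to classes of bounded expansion. Together, the results for these classes settle a question of Bousquet and Cranston.
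\end{abstract}

\section{Introduction}

Place a \emph{token} on each vertex of an independent set. A \emph{jump} moves one token to an unoccupied vertex, in such a way that the occupied vertices are again independent. Two independent sets are \emph{TJ-equivalent} if a sequence of jumps leads from one to the other, and \TJ is the problem of deciding whether two given independent sets of size $k$ are TJ-equivalent. We refer to~\cite{survey} for background.

The problem is $\mathsf{PSPACE}$-complete on planar graphs~\cite{Zanden}, and $\mathsf{W}[1]$-hard with parameter $k$ on general graphs~\cite{ItoW1}. It is fixed-parameter tractable on planar graphs~\cite{IKO} and on graphs of bounded degeneracy~\cite{Sparse}. On $K_{r,r}$-free graphs it has a polynomial kernel whose degree depends on $r$~\cite{BMP}. For graphs of genus $g$, Cranston, M\"uhlenthaler, and Peyrille~\cite{CMP} found a kernel of size $O(g^2+gk+k^2)$. Bousquet and Cranston~\cite{BC} then obtained a kernel of size $f(r)\cdot k$ on $K_{3,r}$-minor-free graphs, and one with $39k$ vertices on planar graphs ($42k$ in the conference version). Their theorem covers each fixed surface, with $r=\Theta(g)$, but the factor in front of $k$ grows with the genus. Our main result makes the dependence on the genus additive and linear. We state it for the Euler genus $\gamma$, which satisfies $\gamma\le 2g$ and also accounts for non-orientable surfaces.

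\begin{theorem}\label{thm:surface}
\TJ on graphs of Euler genus $\gamma$ admits a kernel with at most $22k+20\gamma$ vertices and $O(k+\gamma)$ edges. The kernel has Euler genus at most $\gamma$, and the algorithm is given neither $\gamma$ nor an embedding.
\end{theorem}

As in~\cite{IKO,CMP,BC}, we group vertices by their neighbors in the two independent sets, and the difficulty lies in the vertices with exactly two such neighbors. We use the zones of~\cite{CMP}, but count them for all groups at once. We also use an argument of~\cite{BC} about the shortest way to unlock a large group. It lets us keep only three vertices of such a group, whatever the genus. The outcome is a set of $O(k+\gamma)$ vertices in which the tokens either remain forever or reach one of a few explicit independent sets of size $k+1$. We then put vertices back until a local search certifies that these sets can all be reached from one another.

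\begin{corollary}
\TJ admits a kernel with at most $22k$ vertices on planar graphs.
\end{corollary}

Bousquet and Cranston~\cite{BC} asked whether there is a kernel of size $f(r)\cdot k^{O(1)}$ on graphs of treewidth at most $r$, on $K_r$-minor-free graphs, and on $K_{r,r}$-free graphs. A different reduction rule answers the first two parts positively, with a linear bound and in a larger setting.

\begin{theorem}\label{thm:top}
For every fixed $t$, \TJ admits a kernel of size $O(k)$ on graphs with no $K_t$ topological minor. The kernel is an induced subgraph of the input graph.
\end{theorem}

Finally, we show where these results stop. In the next theorem, sizes are measured in bits.

\begin{theorem}\label{thm:lower}
Assume that $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.
\begin{enumerate}
\item[(a)] For every integer $d\ge1$ there is a class of bounded expansion on which \TJ has no kernel of size $O(k^d)$.
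\item[(b)] For all constants $c>0$ and $0<\varepsilon<1$, \TJ has no kernel of size $O(k^c(g+1)^{1-\varepsilon})$, where $g$ is the genus.
\end{enumerate}
\end{theorem}

A class of bounded expansion is $K_{r,r}$-free for some $r$, so (a) answers the third part of the question negatively. By (b), the exponent of $\gamma$ in Theorem~\ref{thm:surface} is optimal, even if we allow an arbitrary polynomial factor in $k$. The linear dependence on $k$ is optimal too, unless $\mathsf{P}=\mathsf{PSPACE}$: a planar kernel with $o(k)$ vertices could be applied repeatedly until $k$ is bounded. We do not claim that the constants $22$ and $20$ are optimal, and the constant in Theorem~\ref{thm:top} is very large.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple unless we call them multigraphs. An instance of \TJ is a triple $(G,I,J)$, where $G=(V,E)$ and $|I|=|J|=k\ge1$. A \emph{kernel} is an equivalent instance, computed in polynomial time, whose size is bounded in terms of the parameters.

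It is convenient to allow spare tokens. For independent sets $A$ and $B$ of $G$ with at least $k$ vertices each, write $A\sim B$ if some $k$-subset of $A$ is TJ-equivalent to some $k$-subset of $B$. All $k$-subsets of an independent set are TJ-equivalent, so $\sim$ is an equivalence relation. Moreover,
\begin{equation}\label{eq:swap}
|A\cap B|\ge k-1\quad\Longrightarrow\quad A\sim B .
\end{equation}
Both of our kernels rest on the following observation.

\begin{lemma}\label{lem:principle}
Let $G'$ be an induced subgraph of $G$ containing $I\cup J$, and let $\mathcal E$ be a family of independent sets that are pairwise related by $\sim$ in $G'$. Suppose that for each $A\in\{I,J\}$,
\begin{enumerate}
\item[(i)] every set TJ-equivalent to $A$ in $G$ is contained in $V(G')$, or
\item[(ii)] $A\sim B$ in $G'$ for some $B\in\mathcal E$.
\end{enumerate}
Then $(G,I,J)$ and $(G',I,J)$ are equivalent.
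\end{lemma}
\begin{proof}
If (i) holds for $I$ or for $J$, then the jump sequences from $I$ to $J$ are the same in both graphs. Otherwise both instances are \YES-instances.
\end{proof}

We need some standard facts on surfaces~\cite{MT}. The Euler genus does not increase under taking minors, and it is additive over components. A graph of Euler genus at most $\gamma$ on $n\ge3$ vertices has at most $3(n-2+\gamma)$ edges, and at most $2(n-2+\gamma)$ if it is bipartite. In particular, the bound $3(n+\gamma)$ holds for every $n$.

\begin{lemma}\label{lem:euler}
Let $G$ have Euler genus at most $\gamma$, and let $S\subseteq V$.
\begin{enumerate}
\item[(a)] If $|S|\ge2$, then at most $2|S|-4+2\gamma$ vertices outside $S$ have three or more neighbors in $S$.
\item[(b)] At most $3(|S|+\gamma)$ pairs have the form $N(v)\cap S$ with $v\notin S$.
\end{enumerate}
\end{lemma}
\begin{proof}
If there are $m\ge1$ vertices as in (a), then $3m\le2(m+|S|-2+\gamma)$. The pairs in (b) are the edges of a minor of $G$ with vertex set $S$.
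\end{proof}

Given a linear order on $V$, let $\WR_r[v]$ be the set of vertices $u$ such that $u$ is the smallest vertex of some $u$--$v$ path of length at most $r$. By a theorem of Zhu~\cite{Zhu}, a class has \emph{bounded expansion} if and only if for every $r$ there is an $\omega$ such that each graph in the class has an order with $|\WR_r[v]|\le\omega$ for all $v$. For every $t$, the graphs with no $K_t$ topological minor form a class of bounded expansion, and every class of bounded expansion has bounded degeneracy~\cite{NO}.

\section{A kernel for \TJ on surfaces}\label{sec:surface}

This section proves Theorem~\ref{thm:surface}. Let $(G,I,J)$ be an instance where $G$ has Euler genus $\gamma$. If $k\le4$, we solve it by exhaustive search and output a trivial planar instance with at most four vertices. So assume that $k\ge5$.

Call $A\in\{I,J\}$ \emph{loose} if some independent set $E_A$ of size $k+1$ satisfies $|A\cap E_A|\ge k-1$, and in that case fix such a set $E_A$. Otherwise call $A$ \emph{tight}. This can be tested in polynomial time.

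\begin{lemma}\label{lem:c1}
If $A$ is tight, then at most $3k+2\gamma$ vertices outside $A$ have at most one neighbor in $A$.
\end{lemma}
\begin{proof}
Since $A$ is tight, every vertex outside $A$ has a neighbor in $A$. For the same reason, the vertices whose only neighbor in $A$ is $x$ form a clique, say of size $m_x$. Together with $x$ they form a clique of size $m_x+1$; let $\gamma_x$ be its Euler genus. If $m_x\ge4$, then counting edges gives
\[
\gamma_x\ge\lceil(m_x-2)(m_x-3)/6\rceil\ge(m_x-3)/2 .
\]
Thus $m_x\le3+2\gamma_x$ for every $x\in A$. The $k$ cliques are disjoint, so $\sum_x\gamma_x\le\gamma$.
\end{proof}

Let $X$ be the union of those sets among $I$ and $J$ that are tight. For each pair $Y\subseteq X$, define
\[
C_Y:=\{v\in V\setminus X: N(v)\cap X=Y\}.
\]
A \emph{buffer} for $Y$ is an independent set of three vertices of $C_Y$ such that no component of $G-(Y\cup C_Y)$ is adjacent to two of them. Let $\mathcal P$ be the set of pairs that have a buffer. For each $Y\in\mathcal P$ we find a buffer $T_Y$ by trying all triples. Put $C'_Y:=T_Y$ if $Y\in\mathcal P$, and $C'_Y:=C_Y$ otherwise.

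Note that every $Y\in\mathcal P$ is contained in every tight set $A$. Indeed, if $|Y\cap A|\le1$, then the independent set $(A\setminus Y)\cup T_Y$ would show that $A$ is loose.

\begin{lemma}\label{lem:c2}
For every $S\subseteq X$, the sum of $|C'_Y|$ over all pairs $Y\subseteq S$ is at most $15(|S|+\gamma)$.
\end{lemma}
\begin{proof}
Let $C$ be the union of the sets $C_Y$ with $Y\subseteq S$, and assume that $C\ne\emptyset$. Embed $G$ in a surface $\Sigma$ of Euler genus $\gamma$. We define a loopless multigraph $H$ drawn in $\Sigma$. Its vertices are those of $S$ and one isolated vertex $o$, placed away from the drawing of $G$. Each $w\in C$, say $w\in C_{\{x,y\}}$, contributes an edge drawn along the path $xwy$.

A \emph{digon} is a face of $H$ that is an open disc and has a boundary walk of length two. This walk uses two distinct edges. Otherwise the closure of the face would be a sphere, hence all of $\Sigma$, although it misses $o$. Every other disc face has length at least three. So if there are $f$ digons, there are at most $2(|C|-f)/3$ other disc faces. Faces that are not discs have non-positive Euler characteristic, and Euler's formula gives
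\[
(|S|+1)-|C|+f+\tfrac23(|C|-f)\ge2-\gamma .
\]
Hence $|C|-f\le3(|S|+\gamma)$.

Form an auxiliary multigraph on $C$ by joining, for each digon, the two vertices of $C$ on its boundary. Its maximum degree is at most two. It has no cycle, since the closures of the digons along a cycle would again form a sphere that misses $o$. Its components are therefore $|C|-f$ paths, each within a single set $C_Y$. Following~\cite{CMP}, we call them \emph{zones}.

Suppose that a zone $w_1\dots w_\ell$ in $C_Y$ has $\ell\ge6$. We claim that $\{w_1,w_3,w_5\}$ is a buffer. Let $\Delta_i$ be the digon between $w_i$ and $w_{i+1}$. It is bounded by a $4$-cycle on $Y\cup\{w_i,w_{i+1}\}$ and contains no vertex of $C$. For $1<i<\ell$, every edge of $G$ at $w_i$ goes to $Y$ or enters $\Delta_{i-1}$ or $\Delta_i$. So $w_i$ has no neighbor in $C_Y\setminus\{w_{i-1},w_{i+1}\}$, and our triple is independent. A component of $G-(Y\cup C_Y)$ that is adjacent to $w_3$ or $w_5$ meets some $\Delta_i$, and thus lies inside it. Its neighbors in $C_Y$ are then among $w_i$ and $w_{i+1}$, only one of which is in the triple. This proves the claim.

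Consequently, either $|C'_Y|=3$ or all zones in $C_Y$ have at most five vertices. In both cases $|C'_Y|$ is at most five times the number of zones in $C_Y$.
\end{proof}

We now define the \emph{core} $K\subseteq V$. If $X=\emptyset$, start with the empty set. Otherwise start with $V$ and remove $C_Y\setminus T_Y$ for every $Y\in\mathcal P$. In both cases, add $A\cup E_A$ for each loose $A\in\{I,J\}$. The \emph{exits} are the sets $E_A$ with $A$ loose, and the sets $(A\setminus Y)\cup T_Y$ with $A$ tight and $Y\in\mathcal P$. Every exit is an independent subset of $K$ of size $k+1$.

\begin{lemma}\label{lem:core-size}
$|K|\le22k+20\gamma$.
\end{lemma}
\begin{proof}
If both sets are loose, then $|K|\le2k+4$. If exactly one is tight, then $X$ is that set. We count the vertices outside $X$ by Lemmas~\ref{lem:c1}, \ref{lem:c2} and~\ref{lem:euler}(a), and add $k+2$ for the loose set:
\[
|K|\le k+(3k+2\gamma)+15(k+\gamma)+(2k-4+2\gamma)+(k+2)\le22k+19\gamma .
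\]

Now let both sets be tight, and put $m:=|I\cap J|$. The set $X$ and the vertices with at least three neighbors in $X$ account for at most $3|X|+2\gamma=6k-3m+2\gamma$ vertices. Every other vertex has at most one neighbor in $I$ or lies in some $C_Y$ with $Y\subseteq I$. Hence
\[
|K|\le(6k-3m+2\gamma)+(3k+2\gamma)+15(k+\gamma)=24k-3m+19\gamma .
\]
It is also true that every such vertex has at most one neighbor in $I$, or has at most one neighbor in $J$, or lies in some $C_Y$ with $Y\subseteq I\cap J$. Hence
\[
|K|\le(6k-3m+2\gamma)+2(3k+2\gamma)+15(m+\gamma)=12k+12m+21\gamma .
\]
Four times the first bound plus the second gives $5|K|\le108k+97\gamma$.
\end{proof}

Next we show that the tokens can leave the core only if they can reach an exit. The use of a shortest sequence, confined to a single component, comes from~\cite{BC}.

\begin{lemma}\label{lem:unlock}
Let $A\in\{I,J\}$. Then every set TJ-equivalent to $A$ in $G$ is contained in $K$, or $A\sim B$ in $G[K]$ for some exit $B$.
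\end{lemma}
\begin{proof}
If $A$ is loose, then $A\sim E_A$ by~\eqref{eq:swap}. Let $A$ be tight, and put $Z:=\bigcup_{Y\in\mathcal P}Y\subseteq A$ and $D:=\bigcup_{Y\in\mathcal P}C_Y$. An independent set containing $Z$ avoids $D$, so it lies in $K$. We may thus assume that there is a jump sequence $A=A_0,\dots,A_m$ in $G$ with $Z\not\subseteq A_m$, and we choose a shortest one.

The last jump moves a token from some $x\in Z$ to a vertex $z\notin Z$. Each vertex of $D$ has two neighbors in $Z$, so $z\notin D$. The earlier jumps take place in $G-(Z\cup D)$, and each of them follows an edge. Indeed, if one of them moved a token to a non-adjacent vertex $v$, we could move the token on $x$ to $v$ instead and obtain a shorter sequence.

Choose $Y=\{x,y\}\in\mathcal P$, and let $Q$ be the vertex set of the component of $G-(Y\cup C_Y)$ that contains $z$. For $i<m$, put
\[
B_i:=(A_i\cap Q)\cup(A\setminus Q).
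\]
The neighbors of $Q$ outside $Q$ lie in $Y\cup C_Y$, and $A\cap(Y\cup C_Y)=Y\subseteq A_i$. So $B_i$ is independent. None of the first $m-1$ jumps enters or leaves $Q$, so $A=B_0,\dots,B_{m-1}$ is a jump sequence with possible repetitions. Also, $z$ has no neighbor in $B_{m-1}\setminus\{x\}$, since $A_m$ is independent.

Two vertices $w,w'$ of the buffer $T_Y$ have no neighbor in $Q$. Starting from $B_{m-1}$, we jump from $x$ to $z$, from $y$ to $w$, and from $z$ to $w'$. All sets $(B_i\setminus Y)\cup\{w,w'\}$ are independent, so we can now undo the jumps inside $Q$. We arrive at $(A\setminus Y)\cup\{w,w'\}$, which is a subset of an exit. We have used only vertices of $(V\setminus D)\cup T_Y\subseteq K$.
\end{proof}

It remains to connect the exits. Since we do not know $\gamma$, we need a test that is always sound and that succeeds in every large enough graph.

\begin{lemma}\label{lem:test}
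There is a polynomial-time test whose input is a graph $H$ with two independent sets $A$ and $B$ of size $k+1$, and which has the following properties. If it accepts, then $A\sim B$ in $H$. It accepts whenever $H$ has Euler genus at most $\gamma$ and more than $18(k+1)+13\gamma$ vertices.
\end{lemma}
\begin{proof}
Put $U:=A\cup B$. Let $R_1$ and $R_2$ be the sets of vertices outside $U$ that have, respectively, at most one and exactly two neighbors in $U$. Let $R:=R_1\cup R_2$, and give weight $\mu(v)=3$ to $v\in R_1$ and $\mu(v)=1$ to $v\in R_2$.

We first find an independent set $L\subseteq R$ by the greedy rule of~\cite{STY}. In what remains of $H[R]$, repeatedly choose a vertex $v$ maximizing $\mu(v)/(\deg v+1)$, add it to $L$, and delete its closed neighborhood. The ratios of the deleted vertices sum to at most $\mu(v)$, and the other ratios do not decrease. So, with degrees taken in $H[R]$,
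\begin{equation}\label{eq:greedy}
\mu(L)\ge\sum_{v\in R}\frac{\mu(v)}{\deg v+1}.
\end{equation}

Now start with $A':=A$. While $A'\not\subseteq L$, apply one of the following steps if possible.
\begin{itemize}
\item If some $v\in L\setminus A'$ has at most one neighbor in $A'$, replace that neighbor by $v$. If there is no such neighbor, replace any vertex of $A'\setminus L$ by $v$.
\item If two vertices of $L\setminus A'$ have the same pair as their neighborhood in $A'$, replace that pair by these two vertices.
\end{itemize}
Each step keeps $A'$ independent and of size $k+1$, increases $|A'\cap L|$, and preserves $A'\sim A$ by~\eqref{eq:swap}. Do the same starting from $B$, and accept if both runs end inside $L$. In that case $A\sim L\sim B$.

Suppose that a run gets stuck, and let $\ell:=|A'\cap L|$. We have $A'\subseteq U\cup L$, so every vertex of $L\setminus A'$ has exactly two neighbors in $A'$, and they lie in $A'\setminus L$. These pairs are distinct. Thus $L\cap R_1\subseteq A'$, and Lemma~\ref{lem:euler}(b) gives $|L|-\ell\le3(k+1-\ell+\gamma)$. Therefore
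\[
\mu(L)=|L|+2|L\cap R_1|\le|L|+2\ell\le3(k+1+\gamma).
\]

Let $e$ be the number of edges of $H[R]$. Counting the edges of $H[R\cup U]$ gives $e+2|R_2|\le3(|R|+|U|+\gamma)$. For all integers $j\ge0$ we have $60/(j+1)\ge12-j$ and $20/(j+1)\ge8-j$. So~\eqref{eq:greedy} yields
\[
20\mu(L)\ge12|R_1|+8|R_2|-2e\ge6|R|-6|U|-6\gamma .
\]
It follows that $|R|\le10(k+1)+|U|+11\gamma$. By Lemma~\ref{lem:euler}(a),
\[
|V(H)|\le3|U|+2\gamma+|R|\le18(k+1)+13\gamma.\qedhere
\]
\end{proof}

\begin{algorithm}[ht]
\caption{Kernel on surfaces}\label{alg:surface}
\DontPrintSemicolon
\KwIn{An instance $(G,I,J)$ with $k\ge5$.}
Compute the core $K$ and the exits, and set $G':=G[K]$\;
\While{$G'\ne G$ and the test of Lemma~\ref{lem:test} rejects two exits in $G'$}{
enlarge the induced subgraph $G'$ by an arbitrary vertex\;}
\Return $(G',I,J)$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
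Algorithm~\ref{alg:surface} runs in polynomial time and does not use $\gamma$. By Lemmas~\ref{lem:core-size} and~\ref{lem:test}, and since $k\ge5$,
\[
|V(G')|\le\max\{22k+20\gamma,\ 18k+19+13\gamma\}=22k+20\gamma .
\]
The graph $G'$ has Euler genus at most $\gamma$, so it has $O(k+\gamma)$ edges. If $G'\ne G$, then the exits are pairwise related by $\sim$ in $G'$, and the instances are equivalent by Lemmas~\ref{lem:unlock} and~\ref{lem:principle}.
\end{proof}

\section{A kernel for \TJ on graphs with an excluded topological minor}\label{sec:top}

We turn to Theorem~\ref{thm:top}. Fix $t\ge3$. All graphs in this section have no $K_t$ topological minor, and hence are $\delta$-degenerate for some integer $\delta=\delta(t)$. Put
\[
c:=\delta+2^\delta+1,\qquad s:=(\delta+1)(t-1),\qquad\kappa:=k+t-2 .
\]
For $S\subseteq V$, an \emph{$S$-class} is a maximal set of vertices outside $S$ that have the same neighbors in $S$. We begin with two known tools, and include their short proofs. For the first, see~\cite{Kim,Gajarsky}.

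\begin{lemma}\label{lem:traces}
Let $S$ be a non-empty set of vertices of $G$.
\begin{enumerate}
\item[(a)] There are at most $\delta|S|$ pairwise disjoint connected subgraphs of $G-S$ that each have at least $t$ neighbors in $S$.
\item[(b)] There are at most $c|S|$ different $S$-classes.
\end{enumerate}
\end{lemma}
\begin{proof}
Given disjoint connected subgraphs of $G-S$, build a graph $F$ on $S$ by examining them in turn. If the current subgraph has two neighbors in $S$ that are not yet adjacent in $F$, join these and call the subgraph \emph{used}. Then $F$ is a topological minor of $G$. So it contains no $K_t$, and it has at most $\delta|S|$ edges and at most $2^\delta|S|+1$ cliques. The neighbors in $S$ of an unused subgraph form a clique of $F$. In (a), all subgraphs are therefore used. For (b), take one vertex from each class as the subgraphs.
\end{proof}

The second tool is a form of a theorem of Dvo\v r\'ak and Mnich~\cite{DM}.

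\begin{lemma}\label{lem:scattered}
For all positive integers $r$ and $q$ there is a constant $C=C(t,r,q)$ with the following property. If $\emptyset\ne X\subseteq V(H)$ and $|V(H)|\ge C|X|$, then there are sets $S\supseteq X$ and $U\subseteq V(H)\setminus S$ such that $|U|>q|S|$ and the vertices of $U$ are pairwise at distance more than $r$ in $H-S$.
\end{lemma}
\begin{proof}
We claim that for all integers $\omega\ge0$ and $p\ge1$ there is a number $b=b(\omega,p)$ as follows. For every family $(F_v)_{v\in\Lambda}$ of sets of size at most $\omega$, there are $U_0\subseteq\Lambda$ and a set $S_0$ such that $|U_0|\ge|\Lambda|/b$, $|S_0|\le|U_0|/p$, and the sets $F_v\setminus S_0$ with $v\in U_0$ are pairwise disjoint.

For $\omega=0$ take $b=1$. For $\omega\ge1$, put $b':=b(\omega-1,2p)$ and $b:=2p\omega b'$, and consider a maximal subfamily of pairwise disjoint sets. If it has at least $|\Lambda|/b$ members, we are done with $S_0=\emptyset$. Otherwise its union $S_1$ has size at most $|\Lambda|/(2pb')$ and meets every non-empty $F_v$. Induction, applied to the sets $F_v\setminus S_1$, gives $U_0$ and $S_2$ with $|U_0|\ge|\Lambda|/b'$ and $|S_2|\le|U_0|/(2p)$. Then $S_0:=S_1\cup S_2$ proves the claim.

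Order $V(H)$ so that the sets $F_v:=\WR_r[v]$ have size at most $\omega=\omega(t,r)$. Apply the claim to them with $p:=2(q+2)$, and put $C:=bp$, $S:=S_0\cup X$ and $U:=U_0\setminus S$. Then $|S|\le2|U_0|/p$, so $|U|\ge(q+1)|S|$. If a path of length at most $r$ in $H-S$ joined distinct $u,u'\in U$, then its smallest vertex would lie in $(F_u\cap F_{u'})\setminus S_0$, which is empty.
\end{proof}

We can now show that $t-2$ spare tokens suffice in any large graph. Let $n_0:=(\delta+1)(1+\delta+tc)\kappa$.

\begin{lemma}\label{lem:large}
If $H$ has at least $n_0$ vertices, then $A\sim B$ in $H$ for all independent sets $A$ and $B$ of size $\kappa$.
\end{lemma}
\begin{proof}
Since $H$ is $(\delta+1)$-colorable, it has an independent set $L$ of size at least $(1+\delta+tc)\kappa$. It suffices to show that $A\sim L$. Suppose that $S:=A\setminus L$ is non-empty. By Lemma~\ref{lem:traces}(a), at least $tc\kappa$ vertices of $L\setminus A$ have at most $t-1$ neighbors in $S$. By Lemma~\ref{lem:traces}(b), some $t$ of them have the same neighborhood $Y$ in $S$. Replace $Y$, or any one vertex of $S$ if $Y=\emptyset$, by equally many of these vertices. The new set is independent and keeps at least $\kappa-(t-1)=k-1$ vertices of $A$. It also has more vertices in $L$, so we finish by~\eqref{eq:swap} and induction.
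\end{proof}

For $W\subseteq V$ and $v\notin W$, define
\[
D_W(v):=\{u\in V\setminus W: N(u)\cap W\subseteq N(v)\}.
\]
If tokens on $W$ leave $v$ free, then they leave all of $D_W(v)$ free. Our algorithm enlarges $W$ until all of these sets are large.

\begin{algorithm}[ht]
\caption{Kernel with an excluded topological minor}\label{alg:top}
\DontPrintSemicolon
\KwIn{An instance $(G,I,J)$ where $G$ has no $K_t$ topological minor.}
$W:=I\cup J$\;
\lWhile{some $v\notin W$ has $|D_W(v)|<s$}{add $v$ to $W$}
Let $V'$ consist of $W$ and $s$ vertices of each $W$-class (the whole class if it is smaller)\;
\lWhile{$V'\ne V$ and $|V'|<n_0$}{add an arbitrary vertex to $V'$}
\Return $(G[V'],I,J)$\;
\end{algorithm}

The main point is that the first loop stops early.

\begin{lemma}\label{lem:closure}
The final set $W$ has size less than $2Ck$, where $C=C(t,2^t,sc+\delta)$ is the constant of Lemma~\ref{lem:scattered}.
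\end{lemma}
\begin{proof}
Suppose not. Apply Lemma~\ref{lem:scattered} to $H:=G[W]$ and $X:=I\cup J$. We obtain sets $S$ and $U$ with $I\cup J\subseteq S\subseteq W$ and $|U|>(sc+\delta)|S|$, such that the vertices of $U$ are pairwise at distance more than $2^t$ in $H-S$.

Consider an $S$-class $\Gamma$ of $H$. Let $v$ be its first vertex to be added to $W$, and let $W'$ be the value of $W$ just before that step. Then $\Gamma\cap W'=\emptyset$. Call the vertices of $\Gamma\cap D_{W'}(v)$ \emph{roots}. There are fewer than $s$ of them, so $H-S$ contains at most $sc|S|$ roots in total.

Every other vertex $u\in\Gamma$ has a neighbor $p(u)\in W'$ that is not adjacent to $v$. Since $u$ and $v$ have the same neighbors in $S$, we have $p(u)\notin S$. Thus $p(u)$ belongs to an $S$-class of $H$ whose first vertex was added strictly earlier than $v$. It follows that the vertices $u,p(u),p(p(u)),\dots$ lie in pairwise different classes.

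From each $u\in U$, follow $p$ until a root is reached or $2^{t-1}$ steps have been made. This gives $|U|$ paths in $H-S$, which are pairwise disjoint by the choice of $U$. At most $sc|S|$ of them end in a root. Each of the others meets more than $2^{t-1}$ classes, so it has at least $t$ neighbors in $S$. By Lemma~\ref{lem:traces}(a), there are at most $\delta|S|$ such paths. Hence $|U|\le(sc+\delta)|S|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Let $G':=G[V']$ be the graph returned by Algorithm~\ref{alg:top}. By Lemmas~\ref{lem:traces}(b) and~\ref{lem:closure}, it has at most $\max\{(1+sc)|W|,n_0\}=O(k)$ vertices, and so $O(k)$ edges.

Assume that $G'\ne G$. Then $|V'|\ge n_0$, and by Lemma~\ref{lem:large} we may use the family of all independent $\kappa$-sets of $G'$ as $\mathcal E$ in Lemma~\ref{lem:principle}. Let $A\in\{I,J\}$, and suppose that a jump sequence in $G$ starting from $A$ leaves $W$. Consider its first jump to a vertex $v\notin W$. The other $k-1$ tokens occupy a set $B\subseteq W$ with no neighbor of $v$. So no vertex of $D_W(v)$ has a neighbor in $B$.

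The set $D_W(v)$ is a union of $W$-classes and has at least $s$ vertices. Hence at least $s$ of its vertices lie in $V'$, and these include an independent set $T$ of size $t-1$. Now $B\cup T\in\mathcal E$, and $A\sim B\cup T$ in $G'$ by~\eqref{eq:swap}. Thus Lemma~\ref{lem:principle} applies.
\end{proof}

\section{Lower bounds on kernels for \TJ}\label{sec:lower}

To prove Theorem~\ref{thm:lower}, we use the following consequence of the Complementary Witness Lemma of Dell and van Melkebeek.

\begin{lemma}[\cite{DvM}]\label{lem:dvm}
Let $\mathcal L$ be an $\mathsf{NP}$-hard language and $d\ge1$ an integer. Suppose that a polynomial-time algorithm maps any $s^d$ strings of length at most $s$ to an instance of a fixed decision problem, that this instance has $O(s^d)$ bits, and that it is positive if and only if one of the strings is in $\mathcal L$. Then $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
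\end{lemma}

Our language is satisfiability with at most three literals per clause and at most three occurrences per variable, which is $\mathsf{NP}$-complete~\cite{Tovey}. By adding unit clauses on new variables, we may assume that each formula has exactly $s$ clauses.

If $A$ is an independent set of a graph $M$, call $(M,A)$ \emph{augmentable} if $A$ is TJ-equivalent to an independent set that is not maximal under inclusion. We first turn a formula into such a pair. For the $j$th clause, take a clique with one vertex for each literal and one further vertex $a_j$. Join complementary literals, and add a vertex $z$ whose neighborhood is $A:=\{a_1,\dots,a_s\}$. An independent set of size $s+1$ consists of $z$ and a consistent choice of one literal per clause. Conversely, a satisfying assignment lets us move each token to a true literal of its clause, which frees $z$. So $(M,A)$ is augmentable if and only if the formula is satisfiable. We call these pairs the pairs of \emph{level $0$}.

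Next we merge $s$ pairs $(M_1,A),\dots,(M_s,A)$ of level $\ell$ into one pair $(M,A^*)$ of level $\ell+1$. Here the distinguished independent sets are identified with a common set $A$ of labels. The graph $M$ has disjoint \emph{layers} $V_1,\dots,V_{2s}$, where $V_{2i}$ is a copy of $V(M_i)$ and each odd layer is a copy of $A$. A \emph{window} is the union of two consecutive layers. It contains exactly one even layer $V_{2i}$, and so it has a natural \emph{projection} to $V(M_i)$. Join two vertices of a window if their projections are equal or adjacent in $M_i$.

Put $m:=6s+6$, and add a path $p_1q_1p_2q_2\dots p_mq_m$. Join every vertex of $V_j$ to $q_{3j}$, $q_{3j+1}$, $p_{3j+5}$ and $p_{3j+6}$. The maximum independent sets of the path are
\[
P_h:=\{p_1,\dots,p_h,q_{h+1},\dots,q_m\},\qquad0\le h\le m .
\]
A vertex of $V_j$ has no neighbor in $P_h$ if and only if $3j+1\le h\le3j+4$. It has two neighbors in $P_h$ unless $3j\le h\le3j+5$. Finally, put $A^*:=P_4\cup V_1$.

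\begin{lemma}\label{lem:merge}
The pair $(M,A^*)$ is augmentable if and only if some $(M_i,A)$ is augmentable.
\end{lemma}
\begin{proof}
Suppose that the tokens occupy $P_{3j+1}$ and the copy of $A$ in $V_j$, where $j<2s$. Three jumps on the path lead to $P_{3j+4}$, which blocks neither $V_j$ nor $V_{j+1}$. Each token of $V_j$ can then move to the corresponding vertex of $V_{j+1}$. In this way we reach $P_{6i+1}$ together with the copy of $A$ in $V_{2i}$, for any $i$. From there we can play any jump sequence of $M_i$. So if $(M_i,A)$ is augmentable, then so is $(M,A^*)$.

Now assume that no $(M_i,A)$ is augmentable. Call an independent set $B$ of size $|A|$ \emph{good} if it lies in a window and its projection is TJ-equivalent to $A$ in the corresponding $M_i$. The choice of window does not matter. Indeed, if $B$ lies in two windows, then it lies in one layer. For an even layer the two projections coincide, and for an odd layer both map $B$ onto $A$.

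We show that an independent set $P_h\cup B$ with $B$ good is maximal, and that every jump leads to another set of this form. As $A^*$ has this form, the lemma follows. The layers $V_j$ with $3j\le h\le3j+5$ all lie in one window $\Omega$, and $B\subseteq\Omega$. The projection of $B$ is a maximal independent set, so $B$ is maximal in $M[\Omega]$. Hence every unoccupied vertex in a layer has a neighbor in $B$ or two neighbors in $P_h$. Every unoccupied vertex of the path has a neighbor in $P_h$. Thus $P_h\cup B$ is maximal. Moreover, a token of $P_h$ can jump only within the path, which gives some $P_{h'}$. A token of $B$ can jump only within $\Omega$, which changes the projection of $B$ by at most one jump.
\end{proof}

Fix $d$. Starting from $s^d$ formulas, $d$ rounds of merging give a single pair $(M,A)$ of level $d$. Each round adds $6s+6$ tokens and multiplies the size of the graphs by $O(s)$. So $|A|=O(s)$, and $M$ has $O(s^{d+1})$ vertices and edges. Let $G$ be the disjoint union of $M$ and a cycle $c_1c_2c_3c_4$, and put
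\[
I:=A\cup\{c_1,c_3\},\qquad J:=A\cup\{c_2,c_4\}.
\]
If $(M,A)$ is not augmentable, then the tokens on the cycle can never move. If it is augmentable, we free a vertex of $M$, park the token of $c_1$ there, move the token of $c_3$ to $c_2$ and the parked token to $c_4$, and return to $A$. So $(G,I,J)$ is a \YES-instance if and only if one of the formulas is satisfiable.

\begin{lemma}\label{lem:expansion}
For fixed $d$, the graphs $G$ obtained in this way form a class of bounded expansion.
\end{lemma}
\begin{proof}
We give each vertex of a graph of level $\ell$ an \emph{address}, which is a sequence of at most $\ell+1$ integers. At level $0$, the address of $z$ is empty and all other vertices have address $(0)$. In a merge, $p_h$ and $q_h$ get the address $(\lfloor h/3\rfloor)$, and a vertex of $V_j$ gets its old address preceded by $j$. This is well defined on the odd layers because, by induction, a label of the distinguished set has the same address in all graphs of a given level. The following properties also hold by induction.
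\begin{enumerate}
\item[(i)] The addresses of adjacent vertices differ by at most $2$ in each coordinate that they both have.
\item[(ii)] Each address of length at most $\ell$ belongs to at most $7$ vertices.
\item[(iii)] The vertices whose address has length $\ell+1$ induce a graph of maximum degree at most $\Delta_\ell$, where $\Delta_0=5$ and $\Delta_{\ell+1}=3\Delta_\ell+2$.
\end{enumerate}
For (ii), note that an address of length one is shared by at most six path vertices and at most one copy of $z$. Giving the vertices of the $4$-cycle a common address of length $d+1$ preserves (i)--(iii).

Order $V(G)$ by non-decreasing length of address. Let $u\in\WR_r[v]$ have an address of length $\lambda$. Then all addresses on a witnessing path have length at least $\lambda$. If $\lambda\le d$, then by (i) the address of $u$ differs by at most $2r$ from that of $v$ in each of the first $\lambda$ coordinates. By (ii), this leaves at most $7(4r+1)^\lambda$ choices for $u$. If $\lambda=d+1$, then (iii) leaves at most $(\Delta_d+1)^r$ choices. So $|\WR_r[v]|$ is bounded by a function of $d$ and $r$.
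\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The instance $(G,I,J)$ has $k=O(s)$. A kernel of size $O(k^d)$ on the class of Lemma~\ref{lem:expansion} would reduce it to $O(s^d)$ bits, so Lemma~\ref{lem:dvm} gives (a). For (b), choose $d$ with $(d+1)\varepsilon\ge c+1$. The genus of $G$ is at most its number of edges, which is $O(s^{d+1})$. The supposed kernel would thus have $O(s^{c+(d+1)(1-\varepsilon)})=O(s^d)$ bits, and Lemma~\ref{lem:dvm} applies again.
\end{proof}

\end{document}
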